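# Exponential damping of Higgs oscillations in a trapped Fermi superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitude of a fermionic pair condensate oscillates at twice the gap after an interaction quench. In trapped gases, the decay of these Higgs oscillations is usually described by the local density approximation, which gives power laws between $t^{-1/2}$ and $t^{-2}$. Here, we go beyond this approximation within linearized time-dependent BCS theory, for a large harmonically trapped cloud with positive chemical potential at any temperature below $T_c$. We find that the power laws are transient. Quasiparticles slide off the maximum of the gap and the oscillations decay exponentially, however tightly the probe is focused. At unitarity the rate is at least $\sqrt2$ times the lowest trap frequency. We obtain the onset of this damping in closed form with an explicit error bound, and bound the signal from both sides at all times in a pancake geometry. The effect accounts for part, but not all, of the excess damping measured in a unitary gas.

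---

How a collective oscillation dies out reveals which excitations carry it. In a Bardeen-Cooper-Schrieffer (BCS) superfluid, oscillations of the order parameter amplitude are carried by broken pairs at the continuum edge $2\Delta$. Their dephasing gives a $t^{-1/2}$ decay in a uniform system [1], which becomes $t^{-3/2}$ on the molecular side of the crossover [2,3]. Power-law decay has recently been observed in a cavity simulator of the BCS model [4]. In a trapped unitary Fermi gas, Dyke *et al.* [5] resolved the oscillations in time and fitted an exponent $\gamma=0.98\pm0.15$, well above $1/2$. An exponential fitted their data equally well.

Interpreting such measurements requires a theory of the trap. Experiments have relied on the local density approximation (LDA), in which each point of the cloud oscillates independently [5,6]. The LDA gives $t^{-2}$ for a wide probe and restores $t^{-1/2}$ for a narrow one. Reference [5] noted that it may fail near $T_c$. Numerical studies beyond the LDA find a frequency equal to twice the central gap [7,8], and in Ref. [7] a decay resembling that of the uniform gas. Tight confinement, where discrete levels matter, has also been studied [9,10]. Analytical treatments of the propagation of amplitude fluctuations assume a uniform background [11–13]. To our knowledge, the decay law of a large trapped cloud has not been derived.

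Here, we derive it. We reduce the response near the pair-breaking threshold to a problem of two quasiparticles moving on a line, keeping the amplitude-phase coupling that is strong at unitarity. We then analyze the reduced problem without further approximation. The derivations are in the Supplementary Material (SM), and we set $\hbar=k_B=1$.

We consider a balanced gas with contact interactions, trap frequencies $\omega_i$ ($i=x,y,z$), central chemical potential $\mu>0$ and central gap $\Delta_0$. After a shallow quench, the amplitude is averaged over a Gaussian probe at the trap center, with rms widths $w_i$. We write the part oscillating near $2\Delta_0$ as

$$
\delta|\Delta|(t)=A\,\frac{\mathrm{Re}\big[F(t)\,e^{-i(2\Delta_0t+\pi/4)}\big]}{\sqrt{2\Delta_0t}},\tag{1}
$$

where $A$ is the amplitude in a uniform gas with the central parameters. The uniform result, Eq. (4) of Ref. [5], corresponds to $F=1$.

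Near the gap edge, a quasiparticle with wave vector close to $k_0\mathbf n$, where $k_0=\sqrt{2m\mu}$, moves along the unit vector $\mathbf n$ with effective mass $m^*=m\Delta_0/2\mu$. Its potential energy is the local gap, which has a *maximum* at the trap center:

$$
\Delta(\mathbf r)\simeq\Delta_0-\frac{m^*}{2}\sum_i\lambda_i^2r_i^2,\qquad
\lambda_i^2=2\,\omega_i^2\left(\frac{\partial\ln\Delta}{\partial\ln\mu}\right)_{T,a}.\tag{2}
$$

The quasiparticles therefore escape at rates set by the $\lambda_i$, a motion that the LDA omits. At unitarity, scale invariance gives $\lambda_i^2=2\omega_i^2[1-(\partial\ln\Delta/\partial\ln T)_\mu]$. Thus $\lambda_i=\sqrt2\,\omega_i$ at $T=0$, and $\lambda_i^2\simeq\omega_i^2/(1-T/T_c)$ near the transition. We take the large-cloud limit $\lambda_i\ll\Delta_0,\ \mu^2/\Delta_0$ at fixed $\lambda_it$.

A broken pair with center of mass $\mathbf R$ and separation $s\mathbf n$ has energy $2\Delta_0+H_{\mathbf n}$, where

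$$
H_{\mathbf n}=-\frac{\partial_s^2}{m^*}-\frac{(\mathbf n\cdot\nabla_{\mathbf R})^2}{4m^*}-m^*\sum_i\lambda_i^2R_i^2-\frac{m^*\lambda_{\mathbf n}^2s^2}{4}\tag{3}
$$

and $\lambda_{\mathbf n}^2=\sum_i\lambda_i^2n_i^2$. For outgoing solutions of $H_{\mathbf n}\psi=E\psi$ on $s>0$, define the operator $\Lambda_{\mathbf n}$, acting on functions of $\mathbf R$, by $-\partial_s\psi=\Lambda_{\mathbf n}\psi$ at $s=0$. The amplitude response at frequency $2\Delta_0+E$ is then (SM, Sec. I)

$$
\chi_{|\Delta||\Delta|}\propto\Big[\langle\Lambda_{\mathbf n}\rangle+\eta^2\big\langle\Lambda_{\mathbf n}^{-1}\big\rangle^{-1}\Big]^{-1}.\tag{4}
$$

Brackets denote the average over $\mathbf n$. The number $\eta$ measures the amplitude-phase coupling. It vanishes at weak coupling and is of order one at unitarity. Without a trap, Eq. (4) reproduces the long-wavelength theory of Kurkjian *et al.* [12]. In a trap, the $\Lambda_{\mathbf n}$ for different directions do not commute, but a representation in terms of Brownian paths still gives control of $F$.

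We first describe the onset of the damping. Let $\nu_i=\lambda_i/\sqrt3$, $\bar\lambda^2=\sum_i\nu_i^2$ and $t_i=1/(2m^*\lambda_i^2w_i^2)$, and define

$$
\bar F(t)=\sqrt{\frac{\bar\lambda t}{\sinh\bar\lambda t}}\;\prod_i\left[\cosh\nu_it-i\,\frac{\sinh\nu_it}{\nu_it_i}\right]^{-1/2}.\tag{5}
$$

For every $\eta$ and every probe width,

$$
|F(t)-\bar F(t)|\le\tfrac{2}{15}(\bar\lambda t)^4.\tag{6}
$$

As $\lambda_it\to0$ at fixed $t/t_i$, Eq. (5) reduces to $\prod_i(1-it/t_i)^{-1/2}$, the anisotropic form of the LDA blurring function of Ref. [5]. Focusing the probe sends $t_i\to\infty$ and removes this blurring. It does not remove the damping, since $F=1-\bar\lambda^2t^2/3+O(t^4)$ even for a point probe.

At late times no power law survives. With $\lambda_{\min}=\min_i\lambda_i>0$,

$$
|F(t)|\le C\,(\lambda_{\min}t)^2\,e^{-\lambda_{\min}t}\qquad(\lambda_{\min}t\ge1),\tag{7}
$$

where $C$ depends only on the trap anisotropy, and not on $\eta$ or $w_i$.

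More can be said about the signal integrated over the whole cloud. It equals the LDA prediction, with its $t^{-2}$ envelope, times a real positive factor $F_{\rm tot}(t)$. The frequency therefore stays at $2\Delta_0$ with no drift of the phase. The factor decays with an asymptotic exponential rate $\Gamma$ that obeys

$$
\lambda_{\min}\le\Gamma<3.2\,\bar\lambda .\tag{8}
$$

The lower value is attained at $\eta=\infty$, so the rate in Eq. (7) is the best one that holds for all couplings. At weak coupling in an isotropic trap, the range narrows to $\lambda\le\Gamma\le\frac{1+\sqrt3}{2}\lambda$.

Strongly oblate traps have an intermediate regime, described by $\lambda_x=\lambda_y=0$ and $\lambda_z=\lambda$. For a point probe we then find, at all times and for every $\eta$,

$$
\phi\!\left(\frac{2\lambda t}{\sqrt3}\right)\le F(t)\le\int_0^1\!du\;\phi(2\lambda tu),\qquad \phi(x)=\sqrt{\frac{x}{\sinh x}}.\tag{9}
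$$

At $\lambda t=1$, for example, $F$ lies between $0.898$ and $0.906$. The upper bound also applies to $|F|$ for any probe width, and it falls as $1/\lambda t$. The envelope in Eq. (1) thus changes from $t^{-1/2}$ to $t^{-3/2}$ or faster. Fitted exponents above $1/2$ can therefore arise with $\mu>0$, without collisions, and with a perfectly local probe.

We now apply these results to the trap of Ref. [5] (SM, Sec. III). At the last measured time, Eqs. (5) and (6) give a point-probe factor $F=0.950\pm0.004$ at $T=0$, and $F\simeq0.92$ at $T=2T_c/3$. The local decay exponent of Eq. (5) has by then risen to about $0.60$ and $0.66$, respectively. This is a shift toward the measured value, and it grows near $T_c$. It is nevertheless too small to explain a fit of $\gamma\simeq1$ over the whole window. Within mean-field theory, failure of the LDA is thus not the main source of the discrepancy in the colder clouds.

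These results have three limits. Equation (4) is the leading order of a semiclassical expansion, whose remainder we estimate by power counting, whereas Eqs. (6)–(9) are exact consequences of Eq. (4). We bound $\Gamma$ at finite $\eta$ but do not determine it. Finally, in a finite cloud the exponential law should end when quasiparticles return from the edge, which we estimate to occur at $\lambda t\sim\ln(\Delta_0/\lambda)$.

Higgs oscillations in a harmonic trap thus have a finite lifetime set by the confinement. The prediction can be tested by varying the trap frequencies at fixed central density and temperature, since for a narrow probe $F$ depends only on the products $\omega_it$. Equation (5) also gives the baseline against which to look for effects beyond BCS theory, such as the detachment of the amplitude mode from the continuum predicted in superconductors [14].

---

# Supplementary Material

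## I. Order parameter dynamics near the pair-breaking threshold

### A. Linear response in the trap

Let $(u_j,v_j)$ be the real Bogoliubov-de Gennes eigenfunctions, with energies $\epsilon_j>0$ and thermal occupations $n_j$. Define $\hat\xi=-\nabla^2/2m-\mu+V(\mathbf r)$ and $W^\pm_{jl}=u_ju_l\pm v_jv_l$. Phase ($+$) and amplitude ($-$) fluctuations are governed by the standard kernel (see Ref. [8] for its trapped form and Ref. [12] for this basis)

$$
M_{\sigma\sigma'}=\frac12\sum_{jl}(1-n_j-n_l)W^\sigma_{jl}(\mathbf r)W^{\sigma'}_{jl}(\mathbf r')\left[\frac1{\omega-\epsilon_j-\epsilon_l}-\frac{\sigma\sigma'}{\omega+\epsilon_j+\epsilon_l}\right]-\frac{\delta_{\sigma\sigma'}\delta(\mathbf r-\mathbf r')}{g_0}.\tag{S1}
$$

We have omitted the terms proportional to $n_j-n_l$. They vanish for uniform fields and are nonresonant at $\omega\simeq2\Delta_0$ for slowly varying ones, so they are of second order in gradients.

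A quench of $1/g_0$ acts as a source proportional to $\Delta(\mathbf r)/\omega$ in the amplitude channel. Near the trap center and near threshold this source is constant. The quench also excites slow hydrodynamic motion, which in linear response simply adds to Eq. (1).

Write $v_0=k_0/m$, $b=v_0/\Delta_0$ and $\kappa=\tanh(\Delta_0/2T)$, so that $m^*=\Delta_0/v_0^2$. We consider $E=\omega-2\Delta_0\sim\lambda$ and distances of order $\ell=(m^*\lambda)^{-1/2}$. The small parameters are

$$
b/\ell=\sqrt{\lambda/\Delta_0},\qquad 1/(k_0\ell)=\sqrt{\lambda\Delta_0}/2\mu .
$$

Corrections to the equilibrium profile $\Delta(\mu-V(\mathbf r),T)$ are of higher order, and expanding this profile gives Eq. (2).

### B. Contribution of the gap edge

The combinations $\varphi=(u+v)/\sqrt2$ and $\tilde\varphi=(u-v)/\sqrt2$ obey $\tilde\varphi=(\epsilon+\Delta)^{-1}\hat\xi\varphi$ and $\epsilon\varphi=\Delta\varphi+\hat\xi\tilde\varphi$. Near the edge, $\hat\xi\sim v_0/\ell\ll\Delta_0$, so

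$$
\epsilon\varphi\simeq\Big[\Delta(\mathbf r)+\frac{\hat\xi^2}{2\Delta_0}\Big]\varphi,\qquad
W^+_{jl}\simeq\varphi_j\varphi_l,\qquad
W^-_{jl}\simeq\frac{\varphi_j\hat\xi\varphi_l+\varphi_l\hat\xi\varphi_j}{2\Delta_0},\tag{S2}
$$

and $1-n_j-n_l\simeq\kappa$. In the time domain, the resonant sum in Eq. (S1) factorizes into two copies of $\mathcal G=\sum_j\varphi_j(\mathbf r)\varphi_j(\mathbf r')e^{-i\epsilon_jt}$.

For $d=|\mathbf r-\mathbf r'|\gg1/k_0$, stationary phase selects motion along the chord joining the two points, as in Andreev's approximation [15]:

$$
\mathcal G\simeq\frac{k_0}{\pi d}\,\sin S\;g(x,x';t).\tag{S3}
$$

Here $x$ and $x'$ are coordinates on the chord, $S$ is the integral of the local $k_0$ along it, and $g$ is the propagator of $-\partial_x^2/2m^*+\Delta$ on this line.

Acting on the two arguments, $\hat\xi$ turns $\sin S\,g$ into $-v_0\cos S\,\partial_xg$ and $v_0\cos S\,\partial_{x'}g$, respectively. Against slowly varying fields, $\sin^2S$ and $\cos^2S$ average to $1/2$, and $\sin S\cos S$ averages to zero. Apart from the common factor $k_0^2/(2\pi^2d^2)$, the $++$, $--$ and $+-$ sums become

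$$
g^2,\qquad \frac{b^2}{2}\big(g\,\partial_x\partial_{x'}g-\partial_xg\,\partial_{x'}g\big),\qquad 0.\tag{S4}
$$

The first is the propagator of $2\Delta_0+H_{\mathbf n}$ at $s=s'=0$. The second is $b^2\partial_s\partial_{s'}$ of the same propagator, because $\partial_s=(\partial_{x_1}-\partial_{x_2})/2$.

The potential in Eq. (3) is even in $s$. The resolvent $(H_{\mathbf n}-E)^{-1}$ at $s=s'=0$ is therefore $m^*\Lambda_{\mathbf n}^{-1}/2$, and its mixed derivative is $-m^*\Lambda_{\mathbf n}/2$ up to a contact term. Using $\int d^3r'/d^2=2\pi\langle\int dx'\rangle$, we obtain

$$
M_{++}\simeq-\mathcal N\langle\Lambda_{\mathbf n}^{-1}\rangle,\qquad
M_{--}\simeq\mathcal Nb^2\langle\Lambda_{\mathbf n}\rangle,\qquad
\mathcal N=\frac{\kappa k_0^2m^*}{4\pi}.\tag{S5}
$$

### C. Local terms

The remaining contributions come from short times and distances. To leading order they are constants, which we fix by matching to the uniform gas at zero momentum. There,

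$$
M_{++}=\omega^2I_0,\qquad M_{--}=(\omega^2-4\Delta_0^2)I_0,\qquad M_{+-}=2\omega I_1,
$$

$$
I_r=\int\frac{d^3k}{(2\pi)^3}\,\frac{\xi^r\tanh(\epsilon/2T)}{2\epsilon(\omega^2-4\epsilon^2)} .
$$

Near threshold, $I_0\simeq-\mathcal N/(4\Delta_0^2\Lambda)$ with $\Lambda=\sqrt{-m^*E}$, in agreement with Eq. (S5). The three local terms are as follows.

- In $M_{--}$, the constant vanishes. The next local terms are of order $\mathcal Nb^3/\ell^2$, smaller than Eq. (S5) by $b/\ell$.
- In $M_{++}$, the constant is of order $\mathcal Nb$, again smaller by $b/\ell$.
- In $M_{+-}$, the constant is the leading term. It equals $-\mathcal Nb\eta$, with

$$
\eta=\frac{\Delta_0}{\pi\kappa}\;\mathrm{P}\!\!\int_{-\mu}^\infty d\xi\,\sqrt{1+\xi/\mu}\;\frac{\tanh(\epsilon/2T)}{\xi\,\epsilon},\qquad\epsilon=\sqrt{\xi^2+\Delta_0^2}.\tag{S6}
$$

Eliminating the phase gives $(M^{-1})_{--}=(M_{--}-M_{+-}^2M_{++}^{-1})^{-1}$, which is Eq. (4).

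As a check, take a uniform gas at wave vector $\mathbf q$ and set $E=\zeta q^2/4m^*$. Then $\Lambda_{\mathbf n}=\frac12\sqrt{(\mathbf n\cdot\mathbf q)^2-\zeta q^2}$, and the pole condition of Eq. (4) reads

$$
\arcsin\zeta^{-1/2}\,\big[\sqrt{\zeta-1}+\zeta\arcsin\zeta^{-1/2}\big]+2\eta^2=0 .
$$

Its analytic continuation is Eq. (14) of Ref. [12].

## II. Analytical treatment of the harmonic trap

### A. Equivalent boundary problem

Consider two-component functions $\Psi=(\psi_+,\psi_-)$ of $(\mathbf n,\mathbf R,s>0)$, with the average over $\mathbf n$ included in the scalar product. Let $P$ be the orthogonal projector onto those functions of $\mathbf n$ for which $\psi_-$ is constant and $\langle\psi_+\rangle=\eta\psi_-$. Its range is spanned by the unit vector

$$
c=(\eta,1)/\sqrt{1+\eta^2}
$$

and by the vectors $(\psi_+,0)$ with $\langle\psi_+\rangle=0$. Let $H$ act as $H_{\mathbf n}$ on both components, with the boundary conditions $(1-P)\Psi=0$ and $P\partial_s\Psi=0$ at $s=0$.

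A source $J(\mathbf R)$ on the boundary changes the second condition to $-P\partial_s\Psi=cJ$. For outgoing solutions, $-\partial_s\Psi=\Lambda_{\mathbf n}\Psi$ at $s=0$.

Projecting on the zero-mean vectors shows that $B=\Lambda_{\mathbf n}\psi_+$ is independent of $\mathbf n$. Hence $B=\eta\langle\Lambda_{\mathbf n}^{-1}\rangle^{-1}\psi_-$. Projecting on $c$ gives $\langle\Lambda_{\mathbf n}\rangle\psi_-+\eta B=\sqrt{1+\eta^2}\,J$. Since $\langle c|\Psi\rangle=\sqrt{1+\eta^2}\,\psi_-$, we find

$$
\frac1{m^*}\langle c,s{=}0|(H-E)^{-1}|c,s{=}0\rangle=(1+\eta^2)\Big[\langle\Lambda_{\mathbf n}\rangle+\eta^2\langle\Lambda_{\mathbf n}^{-1}\rangle^{-1}\Big]^{-1}.\tag{S7}
$$

Thus $F(t)$ is the matrix element of $e^{-iHt}$ between the uniform source and the probe, both in the state $|c,s{=}0\rangle$, divided by its value without a trap.

### B. Path representation

We use the momentum $\mathbf p$ conjugate to $\mathbf R$. The source becomes $\delta(\mathbf p)$ and the probe becomes $\exp(-\sum_iw_i^2p_i^2/2)$.

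Following Nelson [16], we continue in the mass. For $\mathrm{Im}\,m^*>0$ at fixed $\lambda_i$, every term of Eq. (3) is dissipative. The evolution is then analytic in $m^*$, and the physical one is its boundary value. At $m^*=i$, $e^{-iHt}$ becomes $e^{-t\mathcal H}$, with

$$
\mathcal H=-\sum_i\lambda_i^2\partial_{p_i}^2-\partial_s^2+Y,\qquad
Y=\frac{(\mathbf n\cdot\mathbf p)^2+\lambda_{\mathbf n}^2s^2}{4}\ge0.\tag{S8}
$$

The boundary conditions are invariant under rescaling of lengths, so $F$ depends on $m^*$ only through the products $m^*w_i^2$. We may therefore work with Eq. (S8) and recover the physical result by replacing $w_i^2$ with $-im^*w_i^2$.

With our boundary conditions, the heat kernel of $-\partial_s^2$ is $K_D+P(K_N-K_D)$, where $0\le K_D\le K_N$ are the Dirichlet and Neumann kernels. It describes reflecting Brownian motion, with $P$ inserted whenever the path touches $s=0$, as for paths on star graphs [17]. The Trotter product formula then gives

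$$
F(t)=\mathbb E\Big[e^{\frac i2m^*\sum_iw_i^2p_i(t)^2}\,U\Big],\qquad
U=\langle c|X_kP\cdots PX_2PX_1|c\rangle.\tag{S9}
$$

Here $p_i=\sqrt2\lambda_iB_i$ and $s=\sqrt2|B_0|$, where the $B_i$ are standard Brownian motions and $B_0$ is a Brownian bridge on $[0,t]$, all independent. The factor $X_j(\mathbf n)$ is $\exp(-\int Y dt')$ between successive insertions of $P$.

The pathwise inequalities below hold for every time discretization, and hence in the limit. In particular $|U|\le1$, since $U$ is a matrix element of a product of contractions. Integrating over the whole cloud replaces the probe by $\delta(\mathbf p)$, which gives

$$
F_{\rm tot}(t)=\mathbb E\,[\,U\,|\,\mathbf p(t)=0\,].\tag{S10}
$$

After the $j$th projection, the state has the form $(\eta f_j,\langle f_j\rangle)/\sqrt{1+\eta^2}$. Applying $PX_j$ gives a scalar recursion. With $\theta=1/(1+\eta^2)$ and $f_0=1$,

$$
f_j=X_jf_{j-1}-\theta C_j,\qquad
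C_j=\langle X_jf_{j-1}\rangle-\langle X_j\rangle\langle f_{j-1}\rangle,\qquad
U=\langle f_k\rangle.\tag{S11}
$$

We will use the Cameron-Martin formulas [18]. For $\mathrm{Re}\,\alpha\ge0$ and $\Omega>0$,

$$
\mathbb E\,e^{-\frac{\Omega^2}2\int_0^tB_i^2-\frac\alpha2B_i(t)^2}=\Big[\cosh\Omega t+\frac\alpha\Omega\sinh\Omega t\Big]^{-1/2},\qquad
\mathbb E\,e^{-\frac{\Omega^2}2\int_0^tB_0^2}=\phi(\Omega t).\tag{S12}
$$

### C. Onset of the damping

The angular average of the exponent is

$$
\bar Y=\int_0^t\langle Y\rangle\,dt'=\sum_i\frac{\nu_i^2}2\int_0^tB_i^2+\frac{\bar\lambda^2}2\int_0^tB_0^2 .\tag{S13}
$$

Replacing $U$ by $e^{-\bar Y}$ in Eq. (S9), and using Eq. (S12) with $\alpha=-i/t_i$, gives Eq. (5).

To bound the error, apply Duhamel's formula twice in $\delta Y=Y-\langle Y\rangle$. The unperturbed evolution multiplies $c$ by a scalar, because $Pc=c$. The first-order term vanishes, since $\langle c|\delta Y|c\rangle=0$. The remainder contains two factors of $\delta Y$ separated by a contraction, so

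$$
|U-e^{-\bar Y}|\le\frac12\Big(\int_0^t\langle\delta Y^2\rangle^{1/2}dt'\Big)^2 .
$$

Now $Y=\mathbf n^TQ\mathbf n$ with a matrix $Q\ge0$, and therefore

$$
\langle Y^2\rangle=\frac{(\mathrm{tr}\,Q)^2+2\,\mathrm{tr}\,Q^2}{15}\le\frac95\langle Y\rangle^2 .
$$

This gives $\langle\delta Y^2\rangle\le\frac45\langle Y\rangle^2$ and $|U-e^{-\bar Y}|\le\frac25\bar Y^2$. Finally, $\bar Y$ is a sum of squares of independent centered Gaussian variables, so $\mathbb E\bar Y^2\le3(\mathbb E\bar Y)^2$. Hence

$$
\mathbb E\,|U-e^{-\bar Y}|\le\tfrac65(\mathbb E\bar Y)^2 .\tag{S14}
$$

Equation (S13) gives $\mathbb E\bar Y=\bar\lambda^2t^2(\frac14+\frac1{12})=\bar\lambda^2t^2/3$. The probe factor in Eq. (S9) has modulus one, and Eq. (6) follows.

### D. Exponential decay

**Spectral bound.** The quadratic form of $\mathcal H$ has no boundary term. For each $\mathbf n$ it contains two oscillators of frequency $\lambda_{\mathbf n}$, one in $s$ and one in $\mathbf n\cdot\mathbf p$. Each contributes at least $\lambda_{\mathbf n}/2$, whatever the boundary value of $\Psi$. Hence $\mathcal H\ge\lambda_{\min}$.

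Take $t_0=1/(2\lambda_{\min})$ and $t\ge2t_0$. Below, $C$ denotes constants that depend only on the anisotropy, in units where $\lambda_{\min}=1$. By the path representation, the kernel of $e^{-t_0\mathcal H}$ is dominated by the free heat kernel. It therefore maps $\delta(\mathbf p)|c,s{=}0\rangle$ to a vector of norm at most $C$, and $h(\mathbf p)|c,s{=}0\rangle$ to a vector of norm at most $C\|h\|_2$. Splitting $t=t_0+(t-2t_0)+t_0$, and dividing by the free kernel $(\pi t)^{-1/2}$, gives

$$
\big|\mathbb E[h(\mathbf p(t))\,U]\big|\le C\|h\|_2\,\sqrt t\;e^{-\lambda_{\min}t}.\tag{S15}
$$

**Probes of any width.** The probe factor in Eq. (S9) is not square integrable, so we interpolate. Define

$$
\Phi(z)=\mathbb E\Big[e^{\frac i2m^*\sum_iw_i^2p_i(t)^2-\frac z2|\mathbf p(t)|^2}U\Big],\qquad
\varepsilon=\frac1{4\lambda_{\max}^2t},\qquad
\delta=\frac{\varepsilon}{\lambda_{\min}t}.
$$

Since $|U|\le1$ and $p_i(t)$ has variance $2\lambda_i^2t$, the function $\Phi$ is analytic and bounded by $2^{3/2}$ for $\mathrm{Re}\,z\ge-\varepsilon$. On the line $\mathrm{Re}\,z=\delta$ we have $\|h\|_2=(\pi/\delta)^{3/4}$, and Eq. (S15) gives $|\Phi|\le Ct^2e^{-\lambda_{\min}t}$. Hadamard's three-lines theorem then yields

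$$
|F(t)|=|\Phi(0)|\le2^{3/2}\big(Ct^2e^{-\lambda_{\min}t}\big)^\beta,\qquad
\beta=\frac\varepsilon{\varepsilon+\delta}=\frac{\lambda_{\min}t}{1+\lambda_{\min}t}.
$$

Since $\beta\lambda_{\min}t\ge\lambda_{\min}t-1$, this is Eq. (7).

**Whole cloud.** Up to a constant, $t^{-2}F_{\rm tot}$ is a diagonal matrix element of $e^{-t\mathcal H}$. By the spectral theorem,

$$
t^{-2}F_{\rm tot}(t)=\int_{\lambda_{\min}}^\infty e^{-Et}\,d\sigma(E)\tag{S16}
$$

with a positive measure $\sigma$. So $F_{\rm tot}>0$, and the logarithmic decay rate of Eq. (S16) decreases monotonically to a limit $\Gamma\ge\lambda_{\min}$.

Equation (S14) also holds when the $B_i$ are bridges. Then $\mathbb E\bar Y=x^2/6$ with $x=\bar\lambda t$, so

$$
1-\frac{x^2}6-\frac{x^4}{30}\le F_{\rm tot}\le1 .
$$

The mean decay rate between $x=1$ and $x=3/2$ is an upper bound on $\Gamma$. This gives $\Gamma\le2\bar\lambda\ln(2.25/0.456)<3.2\bar\lambda$, which completes Eq. (8).

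**Limiting couplings.** For $\theta=0$, Eq. (S11) gives $U=\langle\prod_jX_j\rangle$. Then $F_{\rm tot}=\langle\lambda_{\mathbf n}t/\sinh\lambda_{\mathbf n}t\rangle$ and $\Gamma=\lambda_{\min}$.

For $\theta=1$, it gives $U=\prod_j\langle X_j\rangle\ge e^{-\bar Y}$ by Jensen's inequality. Then $F_{\rm tot}\ge\phi(\bar\lambda t)\prod_i\phi(\nu_it)$, so $\Gamma\le(\bar\lambda+\sum_i\nu_i)/2$. In an isotropic trap this equals $(1+\sqrt3)\lambda/2$.

### E. Pancake geometry

For $\lambda_x=\lambda_y=0$, every factor has the form $X_j=e^{-y_j\varrho}$, with $\varrho=n_z^2$ and $y_j\ge0$. We show by induction that $C_j\ge0$ and $\langle f_j\rangle>0$.

Suppose this holds through step $j$, and set $z_l=y_{l+1}+\dots+y_j\le z_0$. Iterating Eq. (S11) gives

$$
f_j=e^{-z_0\varrho}-\theta\sum_{l=1}^jC_l\,e^{-z_l\varrho}.\tag{S17}
$$

Consequently

$$
e^{z_0\varrho}\big(f_j-\langle f_j\rangle\big)=1-\theta\sum_{l=1}^jC_l\,e^{(z_0-z_l)\varrho}-\langle f_j\rangle\,e^{z_0\varrho}
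$$

is nonincreasing in $\varrho$. The function $f_j-\langle f_j\rangle$ has zero mean, so it is nonnegative below some $\varrho_*$ and nonpositive above it. The function $X_{j+1}(\varrho)-X_{j+1}(\varrho_*)$ has the same signs, and the average of their product is $C_{j+1}$. Hence $C_{j+1}\ge0$, and

$$
\langle f_{j+1}\rangle=\langle X_{j+1}\rangle\langle f_j\rangle+(1-\theta)C_{j+1}\ge\langle X_{j+1}\rangle\langle f_j\rangle>0 .\tag{S18}
$$

This closes the induction. With $y=\sum_jy_j$, Eqs. (S17) and (S18) and Jensen's inequality give, for every path,

$$
e^{-y/3}\le\prod_j\langle X_j\rangle\le U\le\int_0^1du\,e^{-yu^2}.\tag{S19}
$$

By Eq. (S12),

$$
\mathbb E\,e^{-yu^2}=\frac{\phi(\lambda ut)}{\sqrt{\cosh\lambda ut}}=\phi(2\lambda ut).
$$

Averaging Eq. (S19) proves Eq. (9). Since $U>0$, a probe of any width has $|F|\le\mathbb E\,U$, which is at most $(2\lambda t)^{-1}\int_0^\infty\phi(x)\,dx$.

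## III. Application to the experimental parameters

Reference [5] reports $\omega_z/2\pi=105$ Hz, $\omega_{x,y}/2\pi=24.5$ Hz, $1/E_F\simeq27.4\ \mu$s and an oscillation frequency $\omega_{\rm H}\simeq0.9E_F$. Its last data point lies at $\omega_{\rm H}t\simeq23$, or $t\simeq0.70$ ms.

At $T=0$ these values give $(\bar\lambda t)^2=0.158$. For a point probe, Eq. (5) gives $\bar F=0.950$, and Eq. (6) bounds the error by $0.004$. The local exponent is

$$
-\frac{d\ln(t^{-1/2}\bar F)}{d\ln t}\simeq\frac12+\frac23(\bar\lambda t)^2\simeq0.60 .
$$

To estimate the effect of temperature we use the usual interpolation $\Delta\propto\tanh(1.74\sqrt{T_c/T-1})$. At $T=2T_c/3$ it gives $\partial\ln\Delta/\partial\ln T\simeq-0.6$, which multiplies $\bar\lambda^2$ by $1.6$. Then $\bar F\simeq0.92$ and the local exponent is about $0.66$.

These figures do not include the blurring by a finite probe, which Eq. (5) describes through the $t_i$. The quoted error refers only to Eq. (6). It does not cover corrections to mean-field theory, or those due to the finite ratio $\Delta_0/\lambda_z\simeq18$.
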